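# LOCAL ENTROPY AND MINIMAX RISK IN INVERSE PROBLEMS

Claude

*Autonomous unpublished manuscript*

A function $f$ from a convex class is to be recovered from noisy observations of $Af$, where $A$ is an arbitrary known linear operator. We show that a local entropy modulus determines the minimax mean integrated squared error up to a squared logarithmic factor, both in Gaussian white noise and in density estimation. The operator need not be invertible or adapted to the class. For symmetric classes in white noise, a multiscale net minimizer loses only one logarithm. This cannot be improved: two Besov bodies have equivalent local entropies at all scales, but minimax risks that differ by a factor of order $\log n$. For subgaussian noise of unknown distribution, we determine the minimax risk of every compact symmetric convex class up to an absolute constant, and attain it by minimizing a convex empirical risk.

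## 1. Introduction

Let $\mathcal F$ be a bounded subset of $L_2(\mathbf R^d)$ with more than one element, let $(\mathbf Y,\nu)$ be a $\sigma$-finite measure space, and let $A$ be a linear map from the span of $\mathcal F$ to functions on $\mathbf Y$. We wish to estimate $f\in\mathcal F$ in two models. In the Gaussian white noise model, $Af\in L_2(\nu)$ and we observe

$$Y_n(u)=\langle u,Af\rangle+n^{-1/2}W(u),\qquad u\in L_2(\nu),\tag{1}$$

where $W$ is isonormal. In density estimation, each $Af$ is a probability density and we observe a sample $Y_1,\dots,Y_n$ from it. The minimax mean integrated squared error (MISE) is

$$R_n=\inf_{\hat f}\sup_{f\in\mathcal F}E\|\hat f-f\|^2 .$$

All unmarked norms are $L_2$-norms, and $c,C$ denote positive absolute constants.

Klemelä and Mammen (2010) minimize an empirical risk over a $\delta$-net $\mathcal F_\delta$ of $\mathcal F$. With $Q=(A^{-1})^*$, their Theorem 1 bounds the MISE by a multiple of

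$$\delta^2+\frac{\varrho^2(1+\log\#\mathcal F_\delta)}{n},\qquad 
\varrho=\max_{\phi\ne\phi'\in\mathcal F_\delta}\frac{\|Q(\phi-\phi')\|}{\|\phi-\phi'\|}.\tag{2}$$

Their lower bound involves a different operator norm, and the two bounds are matched in examples. In (2), the worst direction of the operator is multiplied by the entropy of the whole class. This can cost a power of $n$ (Remark 4). Our aim is to find one quantity that bounds $R_n$ from both sides for every convex class and every operator.

Let $K(f,g)$ be the Kullback–Leibler divergence per observation. It equals $\|A(f-g)\|^2/2$ in white noise and $\int Af\log(Af/Ag)\,d\nu$ in density estimation. For $k\ge0$, let $\epsilon_k(S)$ be the infimum of those $\delta$ for which $S\subset L_2(\mathbf R^d)$ has a $\delta$-net of at most $e^k$ points, not necessarily in $S$. Define, for real $n>0$,

$$\omega(k,t)=\sup_{g\in\mathcal F}\epsilon_k\big(\{f\in\mathcal F:K(f,g)\le t\}\big),\qquad
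\psi_n=\sup_{k=1,2,\dots}\omega(k-1,k/n).\tag{3}$$

Thus we localize with the divergence of the observations and cover with the metric of the loss. Let $k_n^*$ be the least integer $k\ge0$ with $\epsilon_k(\mathcal F)\le\psi_n$, and put

$$L_n=1+\lceil\log_2(1+k_n^*)\rceil .$$

If $\sup_fK(f,g)\le\bar K<\infty$ for some $g\in\mathcal F$, then $k_n^*\le n\bar K$, as is seen by taking $k=\lfloor n\bar K\rfloor+1$ in (3). Hence $L_n=O(\log n)$. In white noise this only requires $A\mathcal F$ to be bounded.

Our main result is that, for every convex class and in both models,

$$c\,\psi_n^2\le R_n\le C\,L_n^2\,\psi_n^2.\tag{4}$$

If the class is also symmetric about some point, then in white noise

$$c\,\psi_n^2\le R_n\le C\,L_n\,\psi_n^2.\tag{5}$$

Experience with direct problems suggests that $R_n\asymp\psi_n^2$. We show that this is false. Both ends of (5) are attained, by two classes whose functions $\omega$ agree up to a constant factor. So knowledge of $\omega$ up to constants determines the rate no more precisely than (5) does. The logarithm does disappear, with a different modulus, when the noise is only known to be subgaussian.

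Entropy characterizations for direct problems go back to Le Cam (1973), Birgé (1983) and Yang and Barron (1999). When $A$ is the identity, Neykov (2023) determines $R_n$ up to constants for all convex sets in the Gaussian sequence model. Prasadan and Neykov (2024) extend this to star-shaped sets, subgaussian noise and contamination. These arguments use the fact that points far apart in the loss are easy to tell apart, which fails in inverse problems. Hammami (2026) studies robust estimation under anisotropic noise and gives, among other results, a two-point lower bound involving both metrics.

For a real linear functional on a convex class, the rate is given by a modulus of continuity; see Donoho and Liu (1991), Donoho (1994) and Polyanskiy and Wu (2019). That modulus corresponds to the term $k=1$ in (3). For global loss and a general operator, Juditsky and Nemirovski (2018, 2020) prove that linear and polyhedral estimates are optimal up to logarithms when the class is a spectratope, such as an intersection of concentric ellipsoids. Their estimates are efficiently computable, which we do not claim for ours. Podlewski and Szkutnik (2016) fill gaps in the analysis of the dense minimizer of Klemelä and Mammen. We know of no earlier result like (4) or (5) for general convex classes.

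Sections 2 and 3 contain the upper bounds in (5) and (4), respectively, and Section 4 contains the lower bound. Section 5 treats subgaussian noise. Section 6 gives examples that mark the limits of the theory. The proofs of the theorems are collected in Section 7.

## 2. Multiscale net minimizer

Let $\mathcal D$ be the convex hull of $(\mathcal F-\mathcal F)/2$. Choose integers $0=k_0<k_1<\dots<k_J$, and put $r_j=(2k_j/n)^{1/2}$ and $r_{J+1}=\infty$. For $0\le j\le J$, let $\mathcal N_j$ be a $\delta_j$-net of

$$\{x\in\mathcal D:\|Ax\|\le r_{j+1}\}$$

with at most $e^{k_j}$ points, where $\mathcal N_0=\{0\}$. For $j\ge1$ and $v\in\mathcal N_j$, define

$$\mathcal C_{jv}=\{x\in\mathcal D:\|x-w\|^2-\|x-v\|^2>\delta_{j-1}^2\ \text{ for all }w\in\mathcal N_{j-1}\}.$$

The inequalities are affine in $x$, so $\mathcal C_{jv}$ is convex. Its points are farther than $\delta_{j-1}$ from $\mathcal N_{j-1}$, and so they satisfy $\|Ax\|>r_j$. If $\mathcal C_{jv}$ is nonempty, normalize the point of least norm in the closure of $A\mathcal C_{jv}$. This gives a unit vector $u_{jv}$ with

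$$\langle u_{jv},Ax\rangle\ge r_j,\qquad x\in\mathcal C_{jv}.\tag{6}$$

These vectors take over the role of $Q$. Our empirical risk is

$$\gamma_n(g)=\max_{j,v}\frac{|T(u_{jv})-\langle u_{jv},Ag\rangle|}{r_j},$$

where an empty maximum is zero. In white noise, $T(u)=Y_n(u)$. In density estimation we assume, in this section only, that $\sup_f\|Af\|_\infty\le B$, and $T(u)$ is the robust mean of $u(Y_1),\dots,u(Y_n)$ constructed in Section 7.2.

Let $\hat f\in\mathcal F$ satisfy $\gamma_n(\hat f)\le\inf_{\mathcal F}\gamma_n+1$. Since $\gamma_n$ involves finitely many linear functionals, $\hat f$ can be chosen measurably from a countable set.

**THEOREM 1.** *For every $f\in\mathcal F$, in the white noise model,*

$$E\|\hat f-f\|^2\le36\sum_{j=0}^J\delta_j^2 .$$

*In density estimation the same holds with $C(1+B)$ in place of $36$.*

The proof is in Section 7.2.

**REMARK 1.** Estimators that minimize a maximum of linear residuals are due to Nemirovski (1985); see also Grasmair, Li and Munk (2018) and the polyhedral estimates of Juditsky and Nemirovski (2020). What is new here is the choice of the test vectors, each of which compares two successive nets.

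If $\mathcal F$ is convex, then shrinking towards $g$ and using the convexity of $K(\cdot,g)$ gives

$$\omega(k,\lambda t)\le\lambda\,\omega(k,t),\qquad \psi_{n/\lambda}\le\lambda\psi_n,\qquad\lambda\ge1.\tag{7}$$

Also $\psi_n>0$, as one sees by taking for $g$ the midpoint of two distinct elements. Hence $L_n$ is finite for every totally bounded convex class. If the metric entropy is polynomial, then $L_n=O(\log n)$ whatever the operator, because $\psi_n\ge\psi_1/n$. From now on we assume $L_n<\infty$ whenever it appears.

**COROLLARY 1.** *Let $\mathcal F$ be convex and symmetric about $f_0$. In white noise,*

$$R_n\le36\psi_n^2+144\sum_{j=0}^{L_n-2}\omega^2(2^j-1,2^j/n)\le144L_n\psi_n^2.\tag{8}$$

*In density estimation, if $Af\le B$ on $\mathcal F$ and $Af_0\ge b>0$, the same holds with constants depending on $b$ and $B$.*

PROOF. Here $\mathcal D=\mathcal F-f_0$. Take $k_j=2^j-1$ and $J=L_n-1$. The origin is an optimal one-point net of a symmetric set. Since $k_{j+1}\le2\cdot2^j$, (7) allows any $\delta_j>2\omega(2^j-1,2^j/n)$ for $j<J$. Since $k_J\ge k_n^*$, any $\delta_J>\psi_n$ is allowed. For densities, use in addition $K(f,f_0)\le\|A(f-f_0)\|^2/b$. $\square$

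**REMARK 2.** If the terms of the sum in (8) decay geometrically on both sides of the largest one, then no logarithm is lost and $R_n\asymp\psi_n^2$.

## 3. General convex classes

Theorem 1 measures $\mathcal F$ through its difference set, whereas lower bounds need packings of $\mathcal F$ itself. The next theorem removes the symmetry assumption. It also removes all boundedness assumptions on the densities $Af$.

**THEOREM 2.** *Let $\mathcal F$ be convex. In both models,*

$$R_{nL_n}\le CL_n\psi_n^2\qquad\text{and}\qquad R_n\le CL_n^2\psi_n^2 .$$

The proof is in Section 7.3. It bounds the Bayes risk of an arbitrary prior. The statistician is first told the net point nearest to $f$. Successive portions of the data are then used to shorten this side information by half, until it can be dropped.

## 4. A lower bound

The following is the classical Fano bound, in the nonasymptotic form that we need; compare Theorem 2 of Klemelä and Mammen (2010).

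**THEOREM 3.** *Let $\mathcal F$ be convex. In both models, $R_n\ge\psi_n^2/4000$.*

The proof is in Section 7.4. Together with Theorem 2 and Corollary 1, this gives (4) and (5).

## 5. Dense minimizer under subgaussian noise

Replace $W$ in (1) by a linear process $\xi$ of unknown law, subject only to $Ee^{\xi(u)}\le e^{\|u\|^2/2}$ for all $u$. Let $R_n^{\rm sg}$ be the minimax risk when the supremum also runs over these laws. Clearly $R_n\le R_n^{\rm sg}$. Define

$$\Omega_n^2=\sup\Big\{E\|X\|^2:\ E\cosh\big(\sqrt n\langle u,AX\rangle\big)\le e^{\|u\|^2/2}\text{ for all }u\Big\},\tag{9}$$

where $X$ runs over random elements of $(\mathcal F-\mathcal F)/2$. This is a version of the optimal recovery modulus in Donoho (1994), with a random perturbation in place of a fixed one.

**THEOREM 4.** *Let $\mathcal F$ be compact, not necessarily convex, and let $A$ be continuous. For each $\varepsilon>0$ there are finitely many $u_i\in L_2(\nu)$ and $\lambda_i\ge0$ such that any measurable minimizer $\hat f$ over $\mathcal F$ of*

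$$\tilde\gamma_n(g)=\sum_i\lambda_ie^{-\|u_i\|^2/2}\cosh\Big(\sqrt n\big(Y_n(u_i)-\langle u_i,Ag\rangle\big)\Big)$$

*satisfies $E\|\hat f-f\|^2\le4(\Omega_n^2+\varepsilon)$ for all $f\in\mathcal F$ and all admissible noise laws. If $\mathcal F$ is also convex and symmetric about some point, then*

$$\tfrac14\Omega_n^2\le R_n^{\rm sg}\le4\Omega_n^2 .$$

The proof is in Section 7.5.

**REMARK 3.** In white noise, Theorem 4 implies the bound (2), also for nonconvex classes. Let $\phi,\phi'\in\mathcal F_\delta$ be within $\delta$ of $f,g\in\mathcal F$, and let $v=\phi-\phi'$. Then

$$\|f-g\|\le4\delta+\frac{\langle v,f-g\rangle}{\|v\|}=4\delta+\frac{\langle Qv,A(f-g)\rangle}{\|v\|},\tag{10}$$

with the last term omitted if $v=0$. So for $X$ as in (9), $\|X\|-2\delta$ is bounded by the largest absolute value of at most $(\#\mathcal F_\delta)^2$ variables with subgaussian tails of scale $\varrho/\sqrt n$. Therefore $\Omega_n^2\le8\delta^2+C\varrho^2(1+\log\#\mathcal F_\delta)/n$.

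## 6. Examples of function spaces

Both examples are in the white noise model. We identify functions with their coefficients in an orthonormal basis.

**6.1. Besov bodies.** Write $x=(x_j)_{j\ge0}$ with $x_j\in\mathbf R^{2^j}$, and let $(Ax)_j=2^{-j}x_j$. This is the wavelet model of an operator that smooths by one derivative; see Donoho (1995). With $|\cdot|_p$ denoting the $\ell_p$-norm, let

$$\mathcal F_1=\Big\{x:\sum_j2^j|x_j|_1\le1\Big\},\qquad
\mathcal F_\infty=\Big\{x:\sup_j2^j|x_j|_1\le1\Big\}.$$

These are the Besov bodies $B^{3/2}_{1,1}$ and $B^{3/2}_{1,\infty}$. Denote their moduli by $\omega_1$ and $\omega_\infty$, and put $a_n=(\log n/n)^{1/2}$.

**THEOREM 5.** *For all integers $k\ge0$ and all $0<t\le\infty$,*

$$\omega_1(k,t)\le\omega_\infty(k,t)\le C\omega_1(k,t).\tag{11}$$

*Both classes have $\psi_n^2\asymp a_n$ as $n\to\infty$, but*

$$R_n(\mathcal F_1)\asymp a_n,\qquad R_n(\mathcal F_\infty)\asymp a_n\log n .$$

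The proof is in Section 7.6. Dependence on the third Besov index in boundary cases is familiar from Donoho, Johnstone, Kerkyacharian and Picard (1997). The point here is that the local entropies do not detect it.

**REMARK 4.** Let $\delta$ be small. Apply (10) with $g=0$ and with $f$ having a single coefficient $2^{-j}\in[8\delta,16\delta)$, at level $j$. This gives $\varrho\ge1/(32\delta)$ for every $\delta$-net of either class. By (17) below, $\log\#\mathcal F_\delta\ge c\delta^{-2/3}$. So (2) is at least of order $n^{-3/7}$, whereas (8) gives $n^{-1/2}(\log n)^{3/2}$.

**6.2. Classes built on a tree.** One might hope that $\Omega_n$ gives the exact order also when the noise is known to be Gaussian. It does not.

**THEOREM 6.** *For every integer $J\ge2$ there are a finite-dimensional symmetric polytope $\mathcal F$ and a diagonal operator $A$ with $\Omega_1^2=J$ and $R_1\le8$.*

The proof is in Section 7.7.

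Two questions remain open. We have no formula for the Gaussian risk up to constants; Theorems 5 and 6 exclude the two natural candidates. We also do not know whether $L_n^2$ in (4) can be lowered to $L_n$ for all convex classes.

## 7. Proofs

**7.1. Preliminary lemmas.** Our losses are convex, so auxiliary randomization can be removed from any estimator by averaging. In white noise we may therefore regard an observation of size $n$ as a path $tAf+W_t$, $0\le t\le n$, with $W_t$ a cylindrical Brownian motion, because the endpoint is sufficient. In particular, the observation can be split into $\ell$ independent ones of size $n/\ell$. In density estimation, noninteger sample sizes are rounded down, possibly to zero.

We use the minimax theorem of Fan (1953). If a real function $F(x,y)$ is convex and lower semicontinuous in $x$ on a compact convex set, and concave in $y$ on a convex set, then $\min_x\sup_yF=\sup_y\min_xF$.

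**LEMMA 1.** *For the loss $\|\hat f-f\|^p$, $p=1,2$, the minimax risk is attained and equals the supremum of the Bayes risks of finitely supported priors.*

PROOF. Let $P_0$ be a probability measure dominating the model. By projection, it suffices to consider estimators with values in a closed ball containing $\mathcal F$. They form a weakly compact convex subset of $L_2(P_0;L_2(\mathbf R^d))$. Each risk is convex in the estimator. It is strongly lower semicontinuous by Fatou's lemma, and hence weakly so. Apply Fan's theorem. $\square$

The next lemma combines the median device of Nemirovski and Yudin (1983) with intersection over confidence levels, as in Devroye, Lerasle, Lugosi and Oliveira (2016).

**LEMMA 2.** *Let $\theta$ lie in a separable Hilbert space, and let $0<\rho_1\le\rho_2\le\cdots$ be known. Suppose that for each $\ell\ge1$ we have a group of $\ell$ independent estimators, each within $\rho_\ell$ of $\theta$ with probability at least $3/4$. Then one can construct $\hat\theta$ with*

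$$P(\|\hat\theta-\theta\|>3\rho_\ell)\le9e^{-\ell/8},\qquad\ell\ge1 .$$

PROOF. Fix a dense sequence. Let $S_\ell$ consist of its points that are within $2\rho_\ell$ of more than half of the $\ell$th group. Take the least $l$ for which $\bigcap_{i\ge l}S_i$ is nonempty, and let $\hat\theta$ be the first point of this set. If there is no such $l$, put $\hat\theta=0$.

By Hoeffding's inequality, the following holds outside an event of probability at most $\sum_{i\ge\ell}e^{-i/8}\le9e^{-\ell/8}$: for every $i\ge\ell$, more than half of the $i$th group is within $\rho_i$ of $\theta$. Then every point of the sequence within $\rho_1$ of $\theta$ lies in $\bigcap_{i\ge\ell}S_i$, so $\hat\theta\in S_\ell$. Two majorities intersect, and thus $\|\hat\theta-\theta\|\le3\rho_\ell$. $\square$

**7.2. Proof of Theorem 1.** Put $\Delta^2=\sum_j\delta_j^2$ and $|x|_*=\max_{j,v}|\langle u_{jv},Ax\rangle|/r_j$. Suppose $x\in\mathcal D$ and $|x|_*<1$. By (6), $x$ lies in none of the sets $\mathcal C_{jv}$. Taking for $v$ the point of $\mathcal N_j$ nearest to $x$, we get

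$$\operatorname{dist}^2(x,\mathcal N_{j-1})\le\operatorname{dist}^2(x,\mathcal N_j)+\delta_{j-1}^2,\qquad1\le j\le J.$$

Summing gives $\|x\|\le\Delta$. Since $\mathcal D$ is convex and contains $0$, scaling gives $\|x\|\le\Delta\max(1,|x|_*)$ for all $x\in\mathcal D$. For $x=(\hat f-f)/2$ we have $|x|_*\le\gamma_n(f)+1/2$. Therefore

$$\|\hat f-f\|\le2\Delta\,(1+\gamma_n(f)).\tag{12}$$

*Gaussian white noise.* The $k_j$, $j\ge1$, are distinct positive integers. So for $z\ge2$,

$$P(\gamma_n^2(f)>z)\le\sum_{j\ge1}2e^{k_j}e^{-zk_j}\le4e^{1-z}.$$

Hence $E\gamma_n^2(f)\le2+4/e<4$, and (12) gives the bound $36\Delta^2$.

*Density estimation.* Let $\|u\|=1$, so that $Eu^2(Y_1)\le B$. Given $\ell$, form $\ell$ disjoint blocks of $q=\lfloor n/\ell\rfloor$ observations. On each block compute $(q+1)^{-1}\sum u(Y_i)$. As an estimator of $\langle u,Af\rangle$, this has mean squared error at most $B/(q+1)\le B\ell/n$, also when $q=0$. Let $T(u)$ be given by Lemma 2 with $\rho_\ell=2(B\ell/n)^{1/2}$. Taking $\ell=8zk_j$ for an integer $z\ge2$ gives

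$$P(\gamma_n^2(f)>144Bz)\le\sum_{j\ge1}9e^{k_j}e^{-zk_j}\le18e^{1-z}.$$

Thus $E\gamma_n^2(f)\le CB$, and (12) finishes the proof. $\square$

**7.3. Proof of Theorem 2.** Write $L=L_n$. We first show that for every real $0<m\le n$ there is an estimator, based on sample size $4mL$, with

$$\sup_{f\in\mathcal F}E\|\hat f-f\|\le6\sqrt L\,\psi_m.\tag{13}$$

By Lemma 1, we may let $f$ be random with a finitely supported prior. Let $\mathcal G_t$ be generated by the data up to time $t$. In density estimation, these are the first $t$ terms of an infinite sample. In white noise, they are the path up to $t$, projected on the span of the finitely many possible values of $Af$.

A *label at time $t$* is the cell $U$ containing $f$ in a $\mathcal G_t$-measurable random partition of the support of the prior. It is also a label at all later times. Put

$$f_t=E(f\mid\mathcal G_t),\qquad f_{t,U}=E(f\mid\mathcal G_t,U),\qquad D(t,U)=E\|f-f_{t,U}\|^2 .$$

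By convexity, $f_t$ and $f_{t,U}$ lie in $\mathcal F$. The distortion $D(t,U)$ does not increase with $t$. Below, $H$ is Shannon entropy and $I$ is mutual information, and $\eta=3\psi_m/2$.

*Step 1: choice of a time.* Let $U$ be a label at time $t$ with $H(U\mid\mathcal G_t)\le h$. We claim that some deterministic $s\in[t,t+4m]$ satisfies

$$EK(f_{s,U},f_s)\le h/(4m).\tag{14}$$

This use of the chain rule is as in Yang and Barron (1999) and Montanari (2008).

In density estimation, the conditional density of $Y_{s+1}$ is $Af_s$ given $\mathcal G_s$, and $Af_{s,U}$ given $(\mathcal G_s,U)$. Hence

$$\sum_{s=t}^{t+\lfloor4m\rfloor}EK(f_{s,U},f_s)=\sum_{s=t}^{t+\lfloor4m\rfloor}I(U;Y_{s+1}\mid\mathcal G_s)\le h.$$

The sum has more than $4m$ terms, which gives (14).

In white noise, the formula of Duncan (1970) states that

$$I(f;\mathcal G_{t+4m}\mid\mathcal G_t)=\frac12\int_t^{t+4m}E\|Af-Af_s\|^2\,ds .$$

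It also holds conditionally on $(\mathcal G_t,U)$, with $f_{s,U}$ in place of $f_s$. Subtract the two identities, using that $U$ is determined by $f$ and $\mathcal G_t$. By Pythagoras' theorem,

$$\int_t^{t+4m}EK(f_{s,U},f_s)\,ds=I(U;\mathcal G_{t+4m}\mid\mathcal G_t)\le h,$$

which again gives (14).

*Step 2: shortening the label.* At this time $s$ there is a label $U'$ with

$$H(U'\mid\mathcal G_s)\le2+h/2,\qquad D(s,U')\le D(t,U)+\eta^2.\tag{15}$$

To construct it, condition on $\mathcal G_s$. For each integer $k\ge1$, the definition of $\psi_m$ provides an $\eta$-net $\mathcal M_k$ of $\{g\in\mathcal F:K(g,f_s)\le k/m\}$ with at most $e^{k-1}$ points. Put $\kappa=1+\lfloor mK(f_{s,U},f_s)\rfloor$, and let $V$ be a point of $\mathcal M_\kappa$ nearest to $f_{s,U}$. The pair $(\kappa,V)$ is a function of $U$. Its level sets define the new partition.

Give each pair $(k,v)$ with $v\in\mathcal M_k$ the weight $e^{-2k}$. These weights sum to less than one. By Gibbs' inequality, the conditional entropy of the new partition is at most

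$$2E(\kappa\mid\mathcal G_s)\le2+2mE\big(K(f_{s,U},f_s)\mid\mathcal G_s\big).$$

Since $V$ is constant on each new cell, the conditional distortion is at most

$$E(\|f-V\|^2\mid\mathcal G_s)=E\big(\|f-f_{s,U}\|^2+\|f_{s,U}-V\|^2\mid\mathcal G_s\big)\le E(\|f-f_{s,U}\|^2\mid\mathcal G_s)+\eta^2 .$$

There are only finitely many partitions. So we obtain a measurable choice by taking the first one whose conditional entropy and distortion obey the two right-hand bounds. Taking expectations and using (14) proves (15).

*Step 3: iteration.* Since $\eta>\psi_m\ge\psi_n$, the class $\mathcal F$ has an $\eta$-net with at most $e^{k_n^*}$ points. The nearest net point defines a label at time $0$ with entropy at most $k_n^*$ and distortion at most $\eta^2$. After $L-1$ applications of Steps 1 and 2, the entropy is at most $4+2^{-(L-1)}k_n^*\le5$. One more application of Step 1 gives a time $s\le4mL$ and a label $U$ with

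$$D(s,U)\le L\eta^2,\qquad EK(f_{s,U},f_s)\le5/(4m).$$

For any $g,g'\in\mathcal F$, (3) and (7) give

$$\|g'-g\|\le2\omega(0,K(g',g))\le2\psi_m(1+mK(g',g)).$$

Hence $E\|f-f_s\|\le\sqrt L\,\eta+\frac92\psi_m\le6\sqrt L\,\psi_m$. The estimator $f_s$ does not use the label, so (13) follows.

*Step 4: squared loss.* Split a sample of size $nL$ into $\ell$ equal parts, and apply (13) to each with $m=n/(4\ell)$. By (7) and Markov's inequality, Lemma 2 applies with $\rho_\ell=96\ell\sqrt L\,\psi_n$. Summing its tail bound gives $R_{nL}\le CL\psi_n^2$.

*Step 5: return to sample size $n$.* It remains to show that $R_n\le4LR_{nL}$. Let $\pi$ be a finitely supported prior, with Bayes MISE $\beta_n$ at sample size $n$. Draw $g_1,\dots,g_{2L}$ independently from $\pi$, and let $f\in\mathcal F$ be their average.

In white noise, give the statistician an independent observation of size $n$ for each $g_i$. The average of these observations is an observation of $f$ of size $2nL$. The posteriors of the $g_i$ are independent, so $R_{nL}\ge R_{2nL}\ge\beta_n/(2L)$.

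In density estimation, generate each of $nL$ observations by choosing $i$ uniformly and sampling from $Ag_i$, and reveal the indices. The posteriors are again independent. The number $N_i$ of observations with index $i$ has mean $n/2$, so $P(N_i\le n)\ge1/2$. Hence

$$R_{nL}\ge(2L)^{-2}\sum_iE\beta_{N_i}\ge\beta_n/(4L).$$

In both models, take the supremum over $\pi$ and use Lemma 1. $\square$

**7.4. Proof of Theorem 3.** Let $0<\delta<\psi_n$. For some $k\ge1$ and $g\in\mathcal F$, there are $M>e^{k-1}$ points $f_i\in\mathcal F$ with mutual distances above $\delta$ and $K(f_i,g)\le k/n$. Since $M\ge2$, we have $k\le\frac52\log M$.

Put the uniform prior on the points $g+(f_i-g)/10$. By convexity, their divergences from $g$ are at most $k/(10n)$. So the mutual information between the index and the data is at most $k/10\le\frac14\log M$. By Fano's inequality, the error probability $p$ of any test satisfies

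$$h_2(p)+p\log M\ge\tfrac34\log M,$$

where $h_2$ is the binary entropy. Since $h_2(1/10)<\frac12\log2$, this forces $p>1/10$. Therefore $R_n\ge(\delta/20)^2/10$. $\square$

**7.5. Proof of Theorem 4.** Let $\mathcal D_0=(\mathcal F-\mathcal F)/2$. For a finitely supported family $\lambda=(\lambda_u)$ of nonnegative weights, put

$$\Phi_\lambda(x)=\sum_u\lambda_u\Big(e^{-\|u\|^2/2}\cosh(\sqrt n\langle u,Ax\rangle)-1\Big).$$

The probability measures $\mu$ on $\mathcal D_0$ form a weakly compact convex set. By (9) and Fan's theorem,

$$\Omega_n^2=\max_\mu\inf_\lambda\int\big(\|x\|^2-\Phi_\lambda(x)\big)\,d\mu(x)=\inf_\lambda\max_{x\in\mathcal D_0}\big(\|x\|^2-\Phi_\lambda(x)\big).$$

Choose $\lambda$ within $\varepsilon$ of the infimum, and use it to define $\tilde\gamma_n$. For $x=(\hat f-f)/2$, the number $\langle u,Ax\rangle$ is half the difference of the residuals at $f$ and at $\hat f$. Since $\cosh$ is even and convex,

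$$\Phi_\lambda(x)\le\tfrac12\big(\tilde\gamma_n(\hat f)+\tilde\gamma_n(f)\big)-\sum_u\lambda_u\le\tilde\gamma_n(f)-\sum_u\lambda_u .$$

The last expression has nonpositive mean. Hence $E\|x\|^2\le\Omega_n^2+\varepsilon$, which is the upper bound.

Now let $\mathcal F$ be convex and symmetric about $f_0$, so that $\mathcal D_0=\mathcal F-f_0$. Take $X$ as in (9) and multiply it by an independent random sign. Then $\xi(u)=\sqrt n\langle u,AX\rangle$ is an admissible noise. The signal $f_0$ with this noise produces the same data as the signal $f_0+X$ with zero noise. An estimator with maximal risk $R$ therefore satisfies both $E\|\hat f-f_0\|^2\le R$ and $E\|\hat f-f_0-X\|^2\le R$. Thus $E\|X\|^2\le4R$. $\square$

**7.6. Proof of Theorem 5.** Let $B_p^N$ be the unit ball of $\ell_p^N$, and put

$$\sigma(N,k)=\min\big\{1,\ (k^{-1}\log(1+N/k))^{1/2}\big\},\qquad\sigma(N,0)=1.$$

We use two classical estimates:

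$$\epsilon_k(B_1^N)\asymp\sigma(N,k)\quad(0\le k\le2N),\qquad\epsilon_k(\mathcal F_\infty)\le C(1+k)^{-3/2}.\tag{16}$$

The first is due to Schütt (1984). For the second, see Triebel (1997), Section 8.

*Entropy of $\mathcal F_1$ from below.* Let $k\le N$ and $\rho_0=2\epsilon_k(B_1^N)$. The ball $B_1^N$ splits into at most $e^k$ pieces of diameter at most $2\rho_0$. Each piece lies in a translate of $2(B_1^N\cap\rho_0B_2^N)$. Thus $\epsilon_{2k}(B_1^N)\le2\epsilon_k(B_1^N\cap\rho_0B_2^N)$. By (16) and scaling,

$$\epsilon_k(B_1^N\cap\rho B_2^N)\ge c\min\{\rho,\sigma(N,k)\},\qquad\rho>0.$$

Put $r=\sqrt{2t}$ and $\mathcal F_q(r)=\{x\in\mathcal F_q:\|Ax\|\le r\}$. By symmetry and convexity, $\omega_q(k,t)$ lies between $\epsilon_k(\mathcal F_q(r))$ and twice this number. Let $b_j=2^{-j}\sigma(2^j,k)$. Using level $j$ alone, we get

$$\omega_1(k,t)\ge c\min\{2^jr,\ b_j\}\qquad\text{whenever }2^j\ge k.\tag{17}$$

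*Entropy of $\mathcal F_\infty$ from above.* Let $j_0$ be the least $j\ge0$ with $2^j\ge k$, and let $i$ be the least $j\ge j_0$ with $2^jr\ge b_j$. Then $\omega_1(k,t)\ge cb_i$. If $i=j_0$, then $b_i\asymp(1+k)^{-3/2}$, and (11) follows from (16).

If $i>j_0$, then (17) also gives $\omega_1(k,t)\ge c2^{i-1}r$. For $x\in\mathcal F_\infty(r)$, the levels below $i$ have total norm at most $2^{i-1}r$, and we approximate them by zero. For $l\ge0$, cover level $i+l$ with at most $\exp(2^{-l-1}k)$ points. By (16), this is possible with radius

$$C2^{-i-l}\sigma(2^{i+l},2^{-l-1}k)\le C'2^{-l/2}(l+1)^{1/2}b_i .$$

The product of these nets has at most $e^k$ points. So $\epsilon_k(\mathcal F_\infty(r))\le2^{i-1}r+Cb_i$, which proves (11).

*Risk over $\mathcal F_1$ from above.* Let $\hat f\in\mathcal F_1$ minimize the largest absolute residual over the coordinates with $2^j\le n$. Let $Z$ be the largest absolute noise value there, so that $EZ\le Ca_n$. For $x=\hat f-f$,

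$$\|x\|^2\le\sum_{2^j\le n}|2^{-j}x_j|_\infty\,2^j|x_j|_1+Cn^{-2}\le4Z+Cn^{-2}.$$

Hence $R_n(\mathcal F_1)\le Ca_n$. By Theorem 3 and (11), $\psi_n^2\le Ca_n$ for both classes. Corollary 1 then gives $R_n(\mathcal F_\infty)\le Ca_n\log n$.

*Risks from below.* Let $n^{1/5}\le2^j\le n^{2/9}$, and take

$$k=\lceil4^{-j}(n\log n)^{1/2}\rceil,\qquad t=(k+1)/n.$$

For large $n$ we have $n^{1/18}\le k\le2^jn^{-1/20}$. Therefore

$$b_j^2\asymp4^{-j}k^{-1}\log n\asymp a_n,\qquad4^jr^2\asymp a_n .$$

By the derivation of (17), the class $2^{-j}B_1^{2^j}$ on level $j$ alone has $\psi_n^2\ge ca_n$. This gives the lower bounds for $\psi_n$ and $R_n(\mathcal F_1)$.

By Section 7.4, each of these single-level classes carries a prior with Bayes risk at least $ca_n$. There are at least $c\log n$ such levels. The product of the priors is supported on $\mathcal F_\infty$, and its Bayes risk is the sum of theirs. Thus $R_n(\mathcal F_\infty)\ge ca_n\log n$. $\square$

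**7.7. Proof of Theorem 6.** Define recursively, for $1\le j\le J$,

$$N_j=2^{d_1+\dots+d_{j-1}},\qquad d_j=6J^6N_j,\qquad S_j=\{\pm d_j^{-1/2}\}^{d_j}.$$

Consider the tree whose nodes at depth $j$ are the sequences $w=(s_1,\dots,s_j)\in S_1\times\dots\times S_j$, and write $s_w=s_j$. Each of the $N_j$ nodes at depth $j-1$ has its own block of $d_j$ coordinates, on which $A$ is multiplication by $d_j^{1/2}$. For a leaf $s=(s_1,\dots,s_J)$, let $x^s$ equal $s_j$ on the block of $(s_1,\dots,s_{j-1})$, for each $j$, and zero elsewhere. Let $\mathcal F$ be the convex hull of the points $\pm x^s$.

*The modulus.* We have $\|x^s\|^2=J$. For a uniformly random leaf, $Ax^s$ is built by repeatedly placing independent signs on previously unused coordinates. Successive conditioning gives $Ee^{\langle u,Ax^s\rangle}\le e^{\|u\|^2/2}$. Hence $\Omega_1^2=J$.

*The estimator.* Let $f=\sum_s\lambda_sx^s$ with $\sum|\lambda_s|\le1$. Let $p_v$ be the sum of $|\lambda_s|$ over the leaves at or below $v$. These numbers sum to at most one at each depth. The block $f_v$ is a combination of the unit vectors $s_w$, for children $w$ of $v$, with coefficients bounded by $p_w$ in absolute value. In particular, $\|f_v\|\le p_v$.

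At depth $j-1$ we observe $y_v=f_v+d_j^{-1/2}z_v$, with independent standard Gaussian vectors $z_v$. Call $v$ *active* if $\|y_w\|^2>1+2J^{-2}$ for $w=v$ or for some descendant $w$ of $v$. Leaves are inactive. Let $P_v$ be the orthogonal projection on the span of the $s_w$ with $w$ an active child of $v$. The estimator is the metric projection of $(P_vy_v)_v$ on $\mathcal F$.

*Its risk.* The variable $\|y_v\|^2$ has mean $1+\|f_v\|^2$ and variance at most $6/d_j$. Let $G$ be the event that all these variables are within $J^{-2}$ of their means. By Chebyshev's inequality, $P(G^c)\le1/J$. The squared diameter of $\mathcal F$ is $4J$, so $G^c$ contributes at most $4$ to the risk.

On $G$, inactive nodes with a block have $\|f_v\|\le2/J$ and $P_v=0$. Together they contribute at most $(2/J)\sum_vp_v\le2$, the sum running over depths $0,\dots,J-1$.

For active $v$, we have $\|f_v-P_vf_v\|\le q_v$, where $q_v$ is the sum of $p_w$ over the inactive children of $v$. A path from the root leaves the active set at most once. So $\sum q_v\le1$, and these terms contribute at most $1$.

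Finally, on $G$ every active node has $p_v>1/J$. Hence $G$ is contained in the event $G_j$ that at most $J$ nodes of depth $j$ are active. Both $G_j$ and the projections at depth $j-1$ depend only on deeper blocks. Therefore

$$E\Big(1_G\sum_{v\text{ at depth }j-1}d_j^{-1}\|P_vz_v\|^2\Big)\le J/d_j,$$

and these bounds sum to less than $1$. Projection on $\mathcal F$ does not increase the error, so $R_1\le8$. $\square$
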